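\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_f}
\newcommand{\mainresult}[2]{\begin{center}\begin{minipage}[c]{0.9\linewidth}\textbf{Main Result #1 (informal).} \textit{#2}\end{minipage}\end{center}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Non-Obvious Manipulability without Labellings:\\ Implementability, Complexity and Optimal Subsidies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mechanism is \emph{not obviously manipulable} (NOM) if no lie improves an agent's best case (BNOM) and no lie improves her worst case (WNOM). Archbold, de Keijzer and Ventre showed that, on finite domains, payments enforcing either property exist exactly when some labelling of the bid profiles avoids negative cycles.

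We give characterisations that use no labellings and extend to infinite, multidimensional domains. They separate the three notions. Deciding implementability takes polynomial time for WNOM, is equivalent to solving mean-payoff games for BNOM, and is NP-complete for NOM, already for single-parameter agents. For these agents we give explicit criteria, one of which corrects the known ``overlapping'' characterisation. Finally we compute, for every pair of bounded type spaces, the least subsidy under which efficient and individually rational bilateral trade can be NOM. With best and worst cases defined as suprema and infima, no subsidy is needed on intervals.
\end{abstract}

\section{Introduction}

To verify that a mechanism is strategyproof, an agent has to compare honesty with each lie separately for every possible behaviour of her opponents. Many people do not reason in this way. \cite{Troyan2020} therefore proposed to rule out only the lies that look profitable to someone who compares best case with best case and worst case with worst case. The resulting mechanisms are called \emph{not obviously manipulable} (NOM), and the two halves of the requirement are known as BNOM and WNOM.

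When money is available, the first question about an incentive constraint is which social choice functions can be made to satisfy it. For strategyproofness the answer is cycle monotonicity \cite{Rochet1987}. For NOM the question was taken up by \cite{Archbold2022}. A \emph{labelling} in their sense guesses, for each pair of a true type and a bid, the profile at which the best (or worst) case occurs. They prove that on finite domains BNOM (or WNOM) payments exist if and only if some labelling yields a graph without negative cycles. They then apply this to single-parameter agents and to bilateral trade.

There are exponentially many labellings, and on an infinite domain the extremes need not be attained. Moreover a NOM mechanism has to satisfy both halves with \emph{the same} payments. Our aims are: (i) to characterise implementability without labellings or finiteness; (ii) to determine what it takes to satisfy both halves at once; and (iii) to find the exact cost of efficient bilateral trade.

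\bigbreak

\textbf{Our Contribution.}
We work with the \emph{option set} of a bid, that is, the set of outcomes to which it can lead. These sets define a single weighted graph $\G$ on the types of an agent.

\mainresult{1}{On any domain, $f$ is WNOM-implementable if and only if $\G$ has no negative cycle. On any compact domain, $f$ is BNOM-implementable if and only if its closed option sets have a cyclically monotone selection, and every failure is witnessed by finitely many types. The same condition characterises NOM unless some option arises from just one profile.}

It follows that BNOM-implementability implies WNOM-implementability, which answers a question in the conclusions of \cite{Archbold2022} on how the two are related. One would like to drop the two provisos in this result. We show that neither can be dropped, and we give exact conditions, necessarily of a different form, that do without them (Lemma~\ref{lem:tax}, and Theorem~\ref{thm:normal} for finite option sets). The proviso for NOM marks a change in complexity.

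\mainresult{2}{Deciding implementability is in P for WNOM and is polynomial-time equivalent to mean-payoff games for BNOM. For NOM it is NP-complete, even for two single-parameter agents, one of whom has two types.}

So unless $\mathrm{NP}=\mathrm{coNP}$, no family of short, efficiently checkable obstructions, such as negative cycles, characterises NOM, even for single-parameter agents. For these agents \cite[Theorem 2]{Archbold2022} states that BNOM- and WNOM-implementability are each equivalent to $f$ being \emph{overlapping}, meaning that the option sets have a non-decreasing selection. We confirm this for BNOM and extend it to all bounded domains. For WNOM the statement is incorrect, and we replace it with a weaker condition on pairs of types. We also characterise NOM for all binary allocation functions on bounded domains.

In bilateral trade we ask for the least $\alpha$ such that an efficient, individually rational NOM mechanism can pay the seller at most $\alpha$ times what it collects from the buyer. \cite[Theorem 6]{Archbold2022} finds that no finite $\alpha$ suffices, using a domain in which the seller has two types.

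\mainresult{3}{For all bounded type spaces the optimal $\alpha$ is given by a closed formula in four extreme types. It is $1+\delta/a$ on a grid of at least three points with step $\delta$ and least point $a>0$, and it is $1$ on intervals.}

The formula recovers their impossibility on the domain used in their proof. On $[0,1]\times[0,1]$, however, it gives an efficient, individually rational and exactly budget balanced NOM mechanism. On that domain the impossibility holds only if best cases are required to be attained (Remark~\ref{rem:attained}).

\bigbreak

\textbf{Related Work.}
NOM is a counterpart to the obvious strategyproofness of \cite{Li2017}. Without money it has been studied in voting \cite{Aziz2021,Arribillaga2024}, cake cutting \cite{Ortega2022} and fair division \cite{Psomas2022}. Option sets go back to \cite{Barbera1990} and are a standard tool in the voting part of this literature.

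With money, the closest work is \cite{Archbold2022}. Our theorem numbers and corrections refer to its arXiv version. The same authors study extensive-form mechanisms for single-parameter agents in \cite{Archbold2023}, and \cite{Shinozaki2023} considers package assignment. \cite{Archbold2024} design NOM auctions by reserving special profiles, called golden tickets and wooden spoons, that fix the best and worst case of each bid. \cite{deKeijzer2025} use this idea for budget-feasible procurement. We use it too: the new point in Section~\ref{sec:trade} is to determine when two traders can hold such tickets without colliding.

\cite{Crowell2016} describe strategyproof payments through tropical geometry. Systems of tropical inequalities, and the equivalent max-atom problem \cite{Bezem2008}, are known to be as hard as mean-payoff games \cite{Mohring2004,Akian2012}. They also obey theorems of the alternative (see \cite{Bodirsky2017}). The finite case of Theorem~\ref{thm:bnom} is an alternative of this kind, and its proof uses an eigenvector argument familiar from nonlinear Perron--Frobenius theory \cite{Gaubert2004}. Mean-payoff games lie in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{Zwick1996}. Recent preprints give quasipolynomial algorithms for them \cite{OpenAI2026,Soleymani2026}, and another announces strongly polynomial bounds \cite{Explicit2026}. Our proofs use none of these algorithms, but by Theorem~\ref{thm:mpg} any polynomial or quasipolynomial bound carries over to BNOM.

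\section{Preliminaries}
\label{sec:prelim}

Each of $n$ agents has a domain $D_i$ of types, and a type is a real-valued function on outcomes. A social choice function $f$ maps bid profiles to outcomes. A mechanism adds payments $p_i$ made to the agents, and utilities are quasi-linear. The incentive constraints of agent $i$ involve only $p_i$, so we fix $i$ and state our characterisations for her. They apply to $f$ as a whole by imposing them on every agent.

Write $T=D_i$ and $Y=D_{-i}$. Let $f(b,y)$ and $p(b,y)$ be the outcome and the payment when the agent bids $b\in T$ against $y\in Y$. The \emph{option set} of $b$ is $O(b)=\{f(b,y):y\in Y\}$, and $\Omega=\bigcup_b O(b)$. We assume throughout that each type is bounded on $\Omega$ and that $p(b,\cdot)$ is bounded for each $b$. Some such convention is needed, since payments that are unbounded in both directions satisfy NOM vacuously.

The best and worst case of type $t$ when she bids $b$ are
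\[
B(t,b)=\sup_{y\in Y}\{t(f(b,y))+p(b,y)\},\qquad W(t,b)=\inf_{y\in Y}\{t(f(b,y))+p(b,y)\}.
\]
As in \cite{Archbold2022}, the mechanism is \emph{BNOM} if $B(t,t)\ge B(t,b)$ for all $t,b$, it is \emph{WNOM} if $W(t,t)\ge W(t,b)$ for all $t,b$, and it is \emph{NOM} if it is both. Strategyproof mechanisms are NOM, because pointwise inequalities pass to suprema and infima. We call $f$ \emph{BNOM-}, \emph{WNOM-} or \emph{NOM-implementable} if some $p$ makes $(f,p)$ BNOM, WNOM or NOM respectively.\footnote{In \cite{Archbold2022} the term NOM-implementable allows different payments for the two halves. By Corollary~\ref{cor:implies}, that notion is the same as BNOM-implementability.}

Given $p$, let $u_b(y)=b(f(b,y))+p(b,y)$ be the truthful utility of type $b$, and let $V(b)=B(b,b)$ and $U(b)=W(b,b)$ be its supremum and infimum. Type $t$, bidding $b$ against $y$, receives
\begin{equation}\label{eq:dev}
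u_b(y)+(t-b)(f(b,y)).
\end{equation}

Some results need compactness. Identify each outcome $o$ with the vector $(t(o))_{t\in T}$. We call the domain \emph{compact} if $\Omega$ lies in a compact subset of $\ell^\infty(T)$. We then write $K(b)$ for the closure of $O(b)$, and $C$ for a bound on all $|t(o)|$. Every finite $T$ is compact in this sense. So is every domain in which types and allocations range over bounded subsets of $\R^m$ and $t(o)=\langle t,o\rangle$.

We end this section with a taxation principle, which needs no compactness. It says that BNOM payments may as well depend on the outcome alone.

\begin{lemma}\label{lem:tax}
The function $f$ is BNOM-implementable if and only if there are prices $\pi:\Omega\to\R$, bounded on each option set, such that
\[
\sup_{o\in O(t)}\{t(o)-\pi(o)\}=\sup_{o\in\Omega}\{t(o)-\pi(o)\}\qquad\text{for all }t\in T.
\]
\end{lemma}

\begin{proof}
($\implies$) Take BNOM payments and let $\pi(o)=\sup_{s\in T}\{s(o)-V(s)\}$. If $o=f(b,y)$, then $s(o)+p(b,y)\le V(s)$ for all $s$. Hence $b(o)-V(b)\le\pi(o)\le-p(b,y)$, and $\pi$ is bounded on $O(b)$. The bound $\pi(f(t,y))\le-p(t,y)$ shows that the left-hand supremum is at least $V(t)$. By the definition of $\pi$ the right-hand one is at most $V(t)$.

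($\impliedby$) With $p(b,y)=-\pi(f(b,y))$ the left-hand side is $B(t,t)$, and the right-hand side is at least every $B(t,b)$.
\end{proof}

\section{Option Sets}
\label{sec:general}

We treat worst cases, then best cases, then both together, and we close the section with the computational consequences.

\subsection{Worst cases need only one graph}

\begin{definition}[Option graph]
The \emph{option graph} $\G$ is the complete directed graph on $T$ in which the edge from $b$ to $t$ has weight $w(b,t)=\sup_{o\in O(b)}(b-t)(o)$.
\end{definition}

\begin{theorem}\label{thm:wnom}
On any domain, $f$ is WNOM-implementable if and only if $\G$ has no negative cycle. Equivalently, there is $U:T\to\R$ with
\begin{equation}\label{eq:wpot}
U(t)\ge U(b)+\inf_{o\in O(b)}(t-b)(o)=U(b)-w(b,t)\qquad\text{for all }t,b\in T.
\end{equation}
For any such $U$ the payments $p(b,y)=U(b)-b(f(b,y))$ are WNOM.
\end{theorem}

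\begin{proof}
($\implies$) By \eqref{eq:dev} and $u_b\ge U(b)$ we have $W(t,b)\ge U(b)-w(b,t)$. So the truthful worst cases of a WNOM mechanism satisfy \eqref{eq:wpot}. Summing \eqref{eq:wpot} around a cycle shows that its weight is non-negative.

($\impliedby$) Suppose there is no negative cycle. Fix $r\in T$, and let $U(b)$ be the infimum of the weights of walks from $b$ to $r$. Adding the edge $(r,b)$ closes any such walk, so $-w(r,b)\le U(b)\le w(b,r)$ and $U$ is finite. Prefixing an edge to a walk gives $U(b)\le w(b,t)+U(t)$, which is \eqref{eq:wpot}. Under the stated payments $u_b$ is constant and equal to $U(b)$. Thus $W(t,b)=U(b)-w(b,t)\le U(t)=W(t,t)$.
\end{proof}

\begin{corollary}\label{cor:implies}
On any domain, every BNOM-implementable function is WNOM-implementable.
\end{corollary}

\begin{proof}
By \eqref{eq:dev}, BNOM payments satisfy $V(t)\ge B(t,b)\ge V(b)-w(b,t)$. So $V$ solves \eqref{eq:wpot}.
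\end{proof}

\subsection{Best cases need a cyclically monotone selection}

A \emph{selection} is a map $g$ with $g(b)\in K(b)$ for all $b$. It is \emph{cyclically monotone} if there is a potential $V:T\to\R$ with
\begin{equation}\label{eq:bpot}
V(t)\ge V(b)+(t-b)(g(b))\qquad\text{for all }t,b\in T.
\end{equation}
The difference from \eqref{eq:wpot} is one of quantifiers. There the option in $O(b)$ may depend on the deviating type $t$, whereas here one option must serve for all $t$. Condition (c) below plays the role of the absence of negative cycles.

\begin{theorem}\label{thm:bnom}
On a compact domain the following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item $f$ is BNOM-implementable.
\item There is a cyclically monotone selection.
\item For every finite non-empty $S\subseteq T$ and every $\phi:S\to\R$, there are $t\in S$ and $o\in K(t)$ such that $t(o)-\phi(t)\ge s(o)-\phi(s)$ for all $s\in S$.
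\end{enumerate}
If $\Omega$ is finite, it suffices to check (c) for $|S|\le|\Omega|$.
\end{theorem}

In words, (c) says that however we handicap finitely many types, one of them is a highest bidder for one of her own options.

\begin{proof}
(a)$\implies$(b). For each $b$ choose profiles $y_k$ with $u_b(y_k)\to V(b)$. Pass to a subsequence along which $f(b,y_k)$ converges, and call the limit $g(b)$. BNOM gives $V(t)\ge u_b(y_k)+(t-b)(f(b,y_k))$, and in the limit we get \eqref{eq:bpot}.

(b)$\implies$(a). By \eqref{eq:bpot} we have $|V(t)-V(b)|\le 2C$. Hence $\pi(o)=\sup_s\{s(o)-V(s)\}$ is bounded and $1$-Lipschitz on the closure of $\Omega$. We have $t(o)-\pi(o)\le V(t)$ for every $o$, and \eqref{eq:bpot} says that equality holds at $o=g(t)$. By continuity $\sup_{o\in O(t)}\{t(o)-\pi(o)\}=V(t)$, so Lemma~\ref{lem:tax} applies.

(b)$\implies$(c). Let $t$ maximise $V-\phi$ on $S$, and let $o=g(t)$. Then $s(o)-t(o)\le V(s)-V(t)\le\phi(s)-\phi(t)$ for all $s\in S$.

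(c)$\implies$(b). Fix a finite $S$ and define the continuous map $F:\R^S\to\R^S$ by
\[
F(\phi)(b)=\max_{o\in K(b)}\ \min_{s\in S}\ \{\phi(s)+(b-s)(o)\}.
\]
Every coordinate of $F(\phi)$ is within $2C$ of $\min_s\phi(s)$. So $\phi\mapsto F(\phi)-\min_b F(\phi)(b)$ maps the cube $[0,4C]^S$ to itself. By Brouwer's theorem there are $\phi$ in the cube and $\lambda\in\R$ with $F(\phi)=\phi+\lambda$ in every coordinate. Condition (c) says that $F(\phi)(t)\ge\phi(t)$ for some $t$, so $\lambda\ge0$. Therefore $F(\phi)(b)\ge\phi(b)$ for \emph{every} $b\in S$. Taking $g(b)$ to be a maximiser in the definition of $F$, and $V=\phi$, we obtain \eqref{eq:bpot} for all $t,b\in S$.

Each inequality in \eqref{eq:bpot} defines a closed subset of $\prod_{b\in T}(K(b)\times[0,4C])$, which is compact by Tychonoff's theorem. We have just shown that any finitely many of these subsets intersect. Hence they all do.

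For the last claim, suppose that $(S,\phi)$ violates (c). For each $o\in\Omega$ keep one maximiser of $s(o)-\phi(s)$, and discard the other types. Each remaining type is still strictly outbid on each of her options.
\end{proof}

\begin{remark}\label{rem:compact}
Compactness cannot be dropped. Let $T=[0,\infty)$ and $t(o)=t\cdot o$, with $O(0)=\{0,1\}$ and $O(t)=\{0\}$ for $t>0$. The selection $g\equiv0$ is cyclically monotone, so (b) and (c) hold. But Lemma~\ref{lem:tax} would require $\pi(1)-\pi(0)\ge t$ for all $t>0$.
\end{remark}

\subsection{Both cases with the same payments}

To satisfy both halves we reserve some profiles for best cases, reserve the rest for worst cases, and pay much more on the former.

\begin{lemma}\label{lem:split}
Let the domain be compact, and for each $b$ let $Y$ be partitioned into non-empty sets $Y_b^+$ and $Y_b^-$. Suppose that some cyclically monotone selection $g$ has $g(b)$ in the closure of $f(b,Y_b^+)$ for all $b$. Suppose also that some $U_0:T\to\R$ satisfies \eqref{eq:wpot} with $f(b,Y_b^-)$ in place of $O(b)$. Then $f$ is NOM-implementable.
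\end{lemma}

\begin{proof}
Let $V_0$ be a potential for $g$, and let $\pi(o)=\sup_s\{s(o)-V_0(s)\}$. Pay $\Lambda-\pi(f(b,y))$ for $y\in Y_b^+$ and $U_0(b)-b(f(b,y))$ for $y\in Y_b^-$. The functions $\pi$ and $U_0$ are bounded. So for a large constant $\Lambda$, every type prefers every profile in $Y_b^+$ to every profile in $Y_b^-$. As in the proofs of Theorems~\ref{thm:bnom} and~\ref{thm:wnom}, we then have $B(t,b)\le\Lambda+V_0(t)$ and $W(t,b)\le U_0(t)$, with equality in both when $b=t$.
\end{proof}

\begin{definition}[Solitary option]
A point $o\in K(b)$ is \emph{solitary} if it has a neighbourhood that contains $f(b,y)$ for exactly one $y\in Y$.
\end{definition}

There are no solitary options if every option of every bid arises from at least two profiles. Nor are there any if $Y$ is a topological space without isolated points and each $f(b,\cdot)$ is continuous.

\begin{theorem}\label{thm:nom}
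On a compact domain without solitary options, $f$ is NOM-implementable if and only if it satisfies the equivalent conditions of Theorem~\ref{thm:bnom}.
\end{theorem}

\begin{proof}
Necessity is clear. Let $g$ be a cyclically monotone selection with potential $V_0$, and fix $b$. If $g(b)$ arises from two profiles, put one in $Y_b^+$ and all other profiles in $Y_b^-$. Otherwise, since $g(b)$ is not solitary, there are distinct profiles $y_1,y_2,\ldots$ with $f(b,y_k)\to g(b)$. Put those with even index in $Y_b^+$ and all other profiles in $Y_b^-$. In both cases $g(b)$ lies in the closures of both $f(b,Y_b^+)$ and $f(b,Y_b^-)$. So Lemma~\ref{lem:split} applies with $U_0=V_0$.
\end{proof}

When solitary options are present there is still an exact condition, with one label per bid. Theorem~\ref{thm:nphard} will show that the choice of these labels is computationally hard.

\begin{theorem}\label{thm:normal}
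Suppose that $|Y|\ge2$ and that every option set is finite. Then $f$ is NOM-implementable if and only if there are profiles $(y_b)_{b\in T}$ and functions $U\le V$ on $T$ such that, with $g(b)=f(b,y_b)$ and $R(b)=\{f(b,y):y\ne y_b\}$, for all $t,b\in T$
\begin{align}
V(t)&\ge\max\Big\{V(b)+(t-b)(g(b)),\ U(b)+\max_{o\in R(b)}(t-b)(o)\Big\},\label{eq:nb}\\
U(t)&\ge\min\Big\{V(b)+(t-b)(g(b)),\ U(b)+\min_{o\in R(b)}(t-b)(o)\Big\}.\label{eq:nw}
\end{align}
\end{theorem}

\begin{proof}
($\implies$) Let $V$ and $U$ be the truthful extremes of a NOM mechanism. As $O(b)$ is finite, some option $g(b)$ has $\sup\{u_b(y):f(b,y)=g(b)\}=V(b)$. Let $y_b$ be any profile giving this option. By \eqref{eq:dev} and $u_b\ge U(b)$, the best case $B(t,b)$ is at least the right-hand side of \eqref{eq:nb}.

If $y_b$ is the only profile giving $g(b)$, then $u_b(y_b)=V(b)$, so $W(t,b)$ is at least the right-hand side of \eqref{eq:nw}. Otherwise $R(b)=O(b)$, and $W(t,b)$ is at least the second term of that minimum. Both inequalities now follow from NOM.

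($\impliedby$) Choose payments so that $u_b(y_b)=V(b)$ and $u_b(y)=U(b)$ for $y\neq y_b$. The two right-hand sides are then exactly $B(t,b)$ and $W(t,b)$. For $t=b$ they equal $V(b)$ and $U(b)$.
\end{proof}

\subsection{Deciding implementability}

In computational statements all domains are finite. The input lists $f$ and all values $t(o)$ explicitly, with rationals in binary. A \emph{max-atom} is a constraint $z_c\le\max\{z_a,z_b\}+k$ on real variables, where $k$ is rational. We use the known fact that deciding whether a finite system of max-atoms has a solution is polynomial-time equivalent to deciding the winner of a mean-payoff game \cite{Mohring2004,Bezem2008} (see also \cite[Section 1]{Bodirsky2017}).

\begin{theorem}\label{thm:mpg}
WNOM-implementability can be decided in polynomial time. Deciding BNOM-implementability is polynomial-time equivalent to deciding the winner of a mean-payoff game, even for two agents, one of whom has two types.
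\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:wnom} and the Bellman--Ford algorithm. For the second, put $z=-\pi$ in Lemma~\ref{lem:tax}. BNOM-implementability becomes the solvability of
\begin{equation}\label{eq:trop}
z_{o'}+t(o')\le\max_{o\in O(t)}\{z_o+t(o)\}\qquad\text{for all }t\in T,\ o'\in\Omega.
\end{equation}
To express this by max-atoms, introduce a variable bounded above by each term $z_o+t(o)$, and then a variable bounded above by each partial maximum of these. Different agents use disjoint sets of variables.

Conversely, take a system of max-atoms. We may assume $c\notin\{a,b\}$ in each atom, by replacing $z_c$ there with a fresh variable $z_{c'}$ and adding the atom $z_c\le\max\{z_{c'},z_{c'}\}$. Let $\kappa$ be the sum of $|k|$ over all atoms. If the system is solvable, then it has a solution with all values in $[-\kappa,0]$. Indeed, fixing which variable attains each maximum leaves a feasible system of difference constraints, and shortest paths solve it within this range.

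Let the outcomes be the variables. For each atom give the first agent a type $t$ with $t(a)=t(b)=k$, $t(c)=0$, and value $-2\kappa$ for every other variable. (To keep the types distinct, let them disagree on an extra outcome that is never chosen.) The second agent has two types, both constant functions, so zero payments work for her. When the first agent bids $t$, the outcome is $a$ or $b$ according to the second agent's bid.

A solution of the atoms in $[-\kappa,0]$ satisfies \eqref{eq:trop}, since $z_{o'}-2\kappa\le-2\kappa\le\max\{z_a,z_b\}+k$. Conversely, a solution of \eqref{eq:trop} satisfies every atom with $c\in\Omega$. Variables outside $\Omega$ occur only on left-hand sides, so we may make them small enough to satisfy the remaining atoms.
\end{proof}

\section{Single-Parameter Agents}
\label{sec:single}

Now $T\subseteq\R$, the number $f(b,y)$ is the agent's allocation, and $t(o)=t\cdot o$. We assume that allocations are bounded. If $T$ is bounded too, then the domain is compact and we may take $K(b)$ to be the closure of $O(b)$ in $\R$.

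\subsection{Three different monotonicity conditions}

\begin{theorem}\label{thm:single}
For a single-parameter agent the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $f$ is WNOM-implementable if and only if $\inf O(s)\le\sup O(t)$ whenever $s<t$.
\item If $T$ is bounded, $f$ is BNOM-implementable if and only if there is a non-decreasing selection.
\item If $T$ is bounded and there are no solitary options, the condition in (b) also characterises NOM-implementability.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $s<t$ we have $w(s,t)+w(t,s)=(t-s)(\sup O(t)-\inf O(s))$, so the condition is necessary. Suppose it holds. For $x\in\R$ let $\rho(x)=\sup\{\inf O(s):s\in T,\ s\le x\}$, taking $\rho(x)=\inf\Omega$ if there is no such $s$. Then $\rho$ is bounded and non-decreasing, and $\inf O(b)\le\rho(b)\le\sup O(b)$ for $b\in T$. With $U(t)=\int_0^t\rho(x)\,\mathrm{d}x$ we get
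\[
U(t)-U(b)\ge(t-b)\rho(b)\ge\inf_{o\in O(b)}(t-b)o,
\]
which is \eqref{eq:wpot}.

(b) Adding \eqref{eq:bpot} for $(t,b)$ and for $(b,t)$ gives $(t-b)(g(t)-g(b))\ge0$. Conversely, extend a non-decreasing selection to a bounded non-decreasing function $g$ on $\R$. Then $V(t)=\int_0^t g(x)\,\mathrm{d}x$ satisfies \eqref{eq:bpot}. Now apply Theorem~\ref{thm:bnom}.

(c) This follows from (b) and Theorem~\ref{thm:nom}.
\end{proof}

On finite domains, (b) is the overlapping condition of \cite{Archbold2022}. Condition (a) is strictly weaker. Take $T=\{1,2,3\}$ with $O(1)=O(3)=\{1\}$ and $O(2)=\{0,2\}$. There is no non-decreasing selection. Yet the payments $p(1,\cdot)=p(3,\cdot)=0$ and $p(2,y)=2-2f(2,y)$ are WNOM: type $t$ gets $t$ by telling the truth, and at worst gets $\min\{2,2t-2\}\le t$ by bidding $2$. This is a counterexample to the WNOM half of \cite[Theorem 2]{Archbold2022}. The proof there assumes that a failure of overlapping is visible on two types.

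For binary allocations we can also remove the proviso in (c). Let $n_0(b)$ and $n_1(b)$ be the numbers, possibly infinite, of profiles against which $b$ loses ($f=0$) and wins ($f=1$).

\begin{theorem}\label{thm:binary}
Let $T$ be bounded, let $|Y|\ge2$, and let $f$ take values in $\{0,1\}$. Then $f$ is NOM-implementable if and only if $n_0(s)+n_1(t)\ge2$ whenever $s<t$.
\end{theorem}

\begin{proof}
($\implies$) Suppose that $n_0(s)+n_1(t)\le1$ for some $s<t$. Negating all types and replacing $f$ by $1-f$ shifts each type's utility by a constant, so we may assume $n_0(s)=0$ and $n_1(t)\le1$. Let $\delta=t-s$ and take NOM payments. Type $t$ bidding $s$ gets $u_s(y)+\delta$, so $V(t)\ge V(s)+\delta$ and $U(t)\ge U(s)+\delta$.

At any profile $y$ where $t$ loses, type $s$ bidding $t$ gets $u_t(y)$. So $u_t(y)\le V(s)<V(t)$ by BNOM. Such a profile exists, whence $U(t)\le V(s)$. It also follows that $t$ has a winning profile and that $V(t)$ is attained there. At that profile, type $s$ bidding $t$ gets $V(t)-\delta\ge V(s)\ge U(t)$. At the losing profiles she also gets at least $U(t)$. Hence $W(s,t)\ge U(t)>U(s)$, contradicting WNOM.

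($\impliedby$) Let $g(b)=0$ if some bid $z\ge b$ never wins, and let $g(b)=1$ otherwise. Then $g$ is non-decreasing. If $g(b)=1$ then $n_1(b)\ge1$. If $g(b)=0$ then $n_0(b)\ge2$, by $|Y|\ge2$ when $z=b$ and by hypothesis when $z>b$. So we can choose $y_b$ with $f(b,y_b)=g(b)$. Let $Y_b^+=\{y_b\}$, let $Y_b^-$ be its complement, and let $R(b)=f(b,Y_b^-)$.

Suppose that $R(s)=\{1\}$ and $R(t)=\{0\}$ for some $s<t$. Then $n_0(s)\le 1$, so $g(s)=1$ and hence $n_0(s)=0$. Since also $n_1(t)\le1$, this contradicts the hypothesis. The sets $R(b)$ therefore satisfy the condition of Theorem~\ref{thm:single}(a). The construction in its proof supplies the function $U_0$ required by Lemma~\ref{lem:split}.
\end{proof}

By Theorem~\ref{thm:single}(a), WNOM for binary allocations requires only $n_0(s)+n_1(t)\ge1$. For a smallest example of the gap, take two types and two opposing profiles. Let the low type always win and the high type win once. This function is overlapping, but no single payment rule makes it NOM. So the observation in \cite{Archbold2022} that overlapping lets one obtain both halves at once needs a further hypothesis.

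\subsection{Satisfying both halves is NP-complete}

\begin{theorem}\label{thm:nphard}
Deciding NOM-implementability is NP-complete. It is NP-hard even for overlapping functions and two single-parameter agents, one of whom has two types.
\end{theorem}

\begin{proof}
For membership in NP, guess the profiles $y_b$ in Theorem~\ref{thm:normal} and a term of each minimum in \eqref{eq:nw}. What remains is a system of linear inequalities. (If $|Y|=1$, then NOM and WNOM coincide.)

For hardness we reduce from \textsc{Partition}, which is NP-complete \cite{Karp1972}: given positive integers $a_1,\ldots,a_k$, are there signs $\sigma_j\in\{-1,1\}$ with $\sum_j\sigma_ja_j=0$? The second agent has two types and is always allocated $0$, so zero payments work for her. When the first agent bids $b$, she is allocated $m_b+r_b$ or $m_b-r_b$ according to the second agent's bid.

Whatever the payments, the two possible utilities of type $t$ bidding $b$ can be written as $A_b(t)\pm E_b(t)$. Here $A_b$ and $E_b$ are affine functions with slopes $m_b$ and $r_b$, and choosing the two payments for $b$ amounts to choosing the two intercepts freely. The best and worst cases are $A_b(t)\pm|E_b(t)|$. Writing $e(t)=|E_t(t)|$, we see that NOM is equivalent to
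\begin{equation}\label{eq:star}
A_t(t)-A_b(t)\ge\big|e(t)-|E_b(t)|\big|\qquad\text{for all }t,b\in T.
\end{equation}
Adding the inequalities for $(t,b)$ and $(b,t)$ gives
\begin{equation}\label{eq:starstar}
\big|e(t)-|E_b(t)|\big|\le(m_t-m_b)(t-b).
\end{equation}

\emph{The instance.} Let $H=1+\sum_ja_j$ and $\eta=1/(8H(k+1))$. For $j=0,\ldots,k+1$, \emph{block} $j$ consists of the types $s_j=j(1+\eta)$ and $t_j=s_j+1$, both with $m_b=6H(j+1)$. For $1\le j\le k$ let $r_{s_j}=r_{t_j}=a_j$. In the two end blocks let $r_{s_j}=2H$ and $r_{t_j}=0$. The selection $b\mapsto m_b-r_b$ is non-decreasing, so $f$ is overlapping.

\emph{NOM payments give a partition.} Within a block the right-hand side of \eqref{eq:starstar} vanishes. Thus $|E_{s_j}(t_j)|=e(t_j)$ and $|E_{t_j}(s_j)|=e(s_j)$. In an end block $E_{t_j}$ is constant, so $e(s_j)=e(t_j)$. Then $E_{s_j}$, which has slope $2H$, has equal absolute values at two points at distance $1$. Hence $e(s_j)=e(t_j)=H$ in both end blocks.

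Between blocks, \eqref{eq:starstar} with $t=s_{j+1}$ and $b=t_j$, together with $r_{t_j}\le H$, gives
\[
|e(s_{j+1})-e(t_j)|\le6H\eta+H\eta=7H\eta.
\]
We claim that for $1\le j\le k+1$ there are signs such that $e(s_j)$ is within $7Hj\eta<1$ of $H+\sum_{l<j}\sigma_la_l$. This holds for $j=1$. If it holds for some $j\le k$, then $e(s_j)>H-1-\sum_{l<j}a_l\ge a_j$. So $E_{s_j}$, which has slope $a_j$, does not change sign on $[s_j,t_j]$. Therefore $e(t_j)=e(s_j)\pm a_j$, and the claim follows for $j+1$. Since $e(s_{k+1})=H$, the integer $\sum_l\sigma_la_l$ has absolute value less than $1$, and so it is $0$.

\emph{A partition gives NOM payments.} Let $\bar e$ be the continuous function with $\bar e(0)=H$ that has slope $\sigma_ja_j$ on $[s_j,t_j]$ for $1\le j\le k$, and slope $0$ elsewhere. It is positive and $H$-Lipschitz, and it equals $H$ on both end blocks. For $b$ in a middle block $j$, let $E_b$ be the affine function that agrees with $\sigma_j\bar e$ on $[s_j,t_j]$. In an end block let $E_{t_j}\equiv H$ and $E_{s_j}(x)=2H(x-s_j)-H$. In every case $E_b$ has slope $r_b$, and $|E_b|=\bar e$ at both types of the block of $b$. In particular $e=\bar e$ on $T$.

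Let $A$ be a continuous function with slope $6H(j+1)$ on $[s_j-\eta/2,\,t_j+\eta/2]$ for each $j$. For $b$ in block $j$, let $A_b$ be the affine function that agrees with $A$ on this interval.

If $t$ and $b$ are in the same block, both sides of \eqref{eq:star} are $0$. Otherwise let $d\ge\eta$ be the distance from $t$ to the nearer type in the block of $b$. The left-hand side of \eqref{eq:star} is at least $6H(d-\eta/2)\ge3Hd$. The right-hand side is at most $3Hd$, because $\bar e-|E_b|$ is $3H$-Lipschitz and vanishes at that type. So \eqref{eq:star} holds.
\end{proof}

\section{Bilateral Trade}
\label{sec:trade}

A buyer bids a valuation $x\in D_B$ for an item and a seller bids a cost $y\in D_S$, where $D_B,D_S\subseteq[0,\infty)$ are bounded. A mechanism is \emph{efficient} if trade takes place exactly when $x\ge y$. The buyer pays $p_B(x,y)$ and the seller receives $p_S(x,y)$. The mechanism is \emph{individually rational} (IR) if truthful utilities are non-negative. For $\alpha\ge1$, it is \emph{$\alpha$-weakly budget balanced} ($\alpha$-WBB) if $p_S\le\alpha p_B$ at every profile. An efficient mechanism is IR and $\alpha$-WBB if and only if both payments vanish when $x<y$, and
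\begin{equation}\label{eq:feas}
p_B(x,y)\le x,\qquad y\le p_S(x,y)\le\alpha\,p_B(x,y)\qquad\text{when }x\ge y.
\end{equation}

Call a bid \emph{active} if it trades with some bid of the other side, and assume that active bids exist. Let $\ell$ be the infimum of the active valuations and $h$ the supremum of the active costs. We also need the second lowest cost and the second highest valuation,
\[
y^*=\inf\{y':y<y',\ y,y'\in D_S\},\qquad x^*=\sup\{x':x'<x,\ x,x'\in D_B\}.
\]

\begin{definition}[Square]
A \emph{square} consists of two costs and two valuations with $y<y'\le x'<x$. With the conventions $0/0=0$ and $z/0=\infty$ for $z>0$, let
\[
\alpha^*=\begin{cases}\max\{1,\ y^*/\ell,\ h/x^*\}&\text{if there is a square,}\\ \max\{1,\ h/\ell\}&\text{otherwise.}\end{cases}
\]
\end{definition}

If there is a square then $y^*\le h$ and $x^*\ge\ell$. So in both cases $\alpha^*\le\max\{1,h/\ell\}$.

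\subsection{The optimal subsidy}

\begin{theorem}\label{thm:trade}
Let $1\le\alpha<\infty$. There is an efficient, IR, $\alpha$-WBB, NOM mechanism if and only if $\alpha\ge\alpha^*$. The same is true with BNOM in place of NOM.
\end{theorem}

\begin{proof}
($\implies$) Take an efficient, IR, $\alpha$-WBB, BNOM mechanism. If $h\le\alpha\ell$ then $\alpha\ge\alpha^*$, so assume $h>\alpha\ell$.

For an active valuation $x$ let $q(x)=\inf_{y\le x}p_B(x,y)$, which is at most $x$. The truthful best case of $x$ is $x-q(x)$, while an active bid $x'$ gives her a best case of at least $x-q(x')$. Hence $q(x)\le q(x')\le x'$ for all active $x'$, and so $q(x)\le\ell$. In the same way, $\sup_{x\ge y}p_S(x,y)\ge h$ for every active cost $y$.

Take any $\varepsilon>0$ with $h-\varepsilon>\alpha(\ell+\varepsilon)$. Call a trading profile \emph{cheap} if $p_B\le\ell+\varepsilon$, and \emph{dear} if $p_S\ge h-\varepsilon$. By \eqref{eq:feas} no profile is both. Every active valuation is part of a cheap profile, and every active cost is part of a dear one. Starting from an active $x_0$, we can therefore choose in turn $y_0,x_1,y_1,x_2,y_2$ so that
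\[
(x_0,y_0),\ (x_1,y_1),\ (x_2,y_2)\ \text{are cheap},\qquad(x_1,y_0),\ (x_2,y_1)\ \text{are dear}.
\]
Then $y_0\ne y_1$, $y_1\ne y_2$ and $x_1\ne x_2$. The smaller of $x_1$ and $x_2$ trades with two distinct costs, so there is a square. By \eqref{eq:feas} we have $y_0,y_1\le\alpha(\ell+\varepsilon)$ and $x_1,x_2\ge(h-\varepsilon)/\alpha$. Thus $y^*\le\alpha(\ell+\varepsilon)$ and $\alpha x^*\ge h-\varepsilon$. Letting $\varepsilon\to0$ gives $\alpha\ge\alpha^*$.

($\impliedby$) Let $\alpha\ge\alpha^*$. We distinguish two cases.

\emph{Case 1: $h\le\alpha\ell$.} When trade occurs, set $p_B=\max\{y,\ell\}$ and $p_S=\min\{x,h\}$. These satisfy \eqref{eq:feas}. Each trader's price is independent of her own bid and separates her trading types from her non-trading types. So the mechanism is strategyproof, and hence NOM.

\emph{Case 2: $h>\alpha\ell$.} Now there is a square $y<y'\le x'<x$, and we have $y^*\le\alpha\ell$ and $h\le\alpha x^*$. Let $\theta=\max\{y',\ell\}$, which lies in both $[y',x']$ and $[\ell,h]$. Let $X$ be the set of valuations that are at least $\theta$, and $Z$ the set of costs that are at most $\theta$. Every profile in $X\times Z$ trades.

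Partition $Z$ into non-empty sets $Z_0,Z_1$, each with infimum at most $y^*$. This is possible for the following reason. If two costs are at most $y^*$, they lie in $Z$ and we separate them. Otherwise $y^*<y'\le\theta$ and $Z$ contains a strictly decreasing sequence converging to $y^*$, whose terms we assign alternately. Likewise partition $X$ into non-empty sets $X_0,X_1$, each with supremum at least $x^*$.

From now on $(x,y)$ denotes an arbitrary trading profile. Say that it \emph{favours the buyer} if $x\notin X$, or if $(x,y)\in X_j\times Z_j$ for some $j$. Otherwise it \emph{favours the seller}, which happens exactly when $y\notin Z$ or $(x,y)\in X_j\times Z_{1-j}$ for some $j$. Set
\[
(p_B,p_S)=\begin{cases}(\max\{\ell,y/\alpha\},\ \max\{\ell,y\})&\text{if $(x,y)$ favours the buyer,}\\(\min\{h,x\},\ \min\{h,\alpha x\})&\text{if $(x,y)$ favours the seller.}\end{cases}
\]
Since $\ell\le x$, $y\le h$, $y\le x$ and $\ell<h$, these prices lie in $[\ell,h]$ and satisfy \eqref{eq:feas}.

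Consider best cases. For an active bid $x$, the costs $y$ for which $(x,y)$ favours the buyer have infimum $\inf Z_j$ if $x\in X_j$, and $\inf D_S$ if $x\notin X$. This is at most $y^*\le\alpha\ell$, so the infimum of the prices paid by $x$ when trading is $\ell$. A buyer with an active valuation $v$ thus has truthful best case $v-\ell\ge0$. An inactive valuation is at most $\ell$ and has truthful best case $0$. No bid gives more than $\max\{0,v-\ell\}$, so BNOM holds for the buyer. In the same way, $\alpha x^*\ge h$ shows that the prices received by any active cost have supremum $h$. Inactive costs are at least $h$, so BNOM holds for the seller.

Consider worst cases. Truthful worst cases are non-negative, so only bids that always trade can be profitable lies. Let $x$ be such a bid. Then $x\ge h=\sup D_S$, so $x\in X$, and $x$ is part of a profile that favours the seller. The buyer pays $h$ there, so the worst case of valuation $v$ bidding $x$ is $v-h$. If $v\le h$ this is not positive. If $v>h$ then $v$ itself always trades, and its truthful worst case is also $v-h$.

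Similarly, a cost $y$ that always trades has $y\le\ell=\inf D_B$, so it lies in $Z$ and is part of a profile that favours the buyer. The seller receives $\ell$ there, so the worst case of cost $c$ bidding $y$ is $\ell-c$. This is either not positive or equal to her truthful worst case. So the mechanism is WNOM.
\end{proof}

\subsection{Intervals need no subsidy}

Theorem~\ref{thm:trade} gives the following values.
\begin{itemize}
\item If $D_B=[0,1]$ and $D_S=\{0,1\}$, there is no square and $\ell=0<h$. So $\alpha^*=\infty$, as proved in \cite{Archbold2022}.
\item If $D_B=D_S=\{a,a+\delta,\ldots,a+k\delta\}$ with $a>0$ and $k\ge2$, then $\alpha^*=1+\delta/a$. Strategyproofness requires $\alpha\ge1+k\delta/a$, because at the profile $(a+k\delta,a)$ the buyer pays at most $a$ and the seller receives at least $a+k\delta$.
\item If $D_B=\{1,\ldots,k+1\}$ and $D_S=\{0,\ldots,k\}$ with $k\ge1$, then $\alpha^*=1$. So subsidies can vanish on finite domains too.
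\end{itemize}
The next case is the one in which \cite{Myerson1983} rule out efficient Bayesian incentive-compatible trade.

\begin{corollary}\label{cor:intervals}
If $D_B$ and $D_S$ are bounded intervals whose interiors intersect, there is an efficient, IR, NOM mechanism with $p_B=p_S$ at every profile.
\end{corollary}

\begin{proof}
There is a square, and $y^*=\inf D_S\le\ell<h\le\sup D_B=x^*$. So $\alpha^*=1$, and Case 2 of the proof above applies with $\alpha=1$. It gives equal payments on the two sides.
\end{proof}

On $[0,1]\times[0,1]$ there is an example that can be checked directly. When $x\ge y$, trade at the price
\[
P(x,y)=\begin{cases}x&\text{if }y=0,\\ y&\text{if }x=1\text{ and }y>0,\\ y/(1-x+y)&\text{otherwise.}\end{cases}
\]
Then $y\le P\le x$. Every bid of the buyer has infimum price $0$ (let $y\downarrow0$, or take $y=0$ if $x=0$). Every bid of the seller has supremum price $1$ (let $x\uparrow1$, or take $x=1$ if $y=1$). So the mechanism is BNOM. No buyer has positive utility against $y=1$, and no seller has positive utility against $x=0$, whatever they bid. With IR this gives WNOM.

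\begin{remark}\label{rem:attained}
The impossibility theorem of \cite{Troyan2020}, and its extension to all finite $\alpha$ in \cite{Archbold2022}, do hold on $[0,1]\times[0,1]$ if the infimum of each buyer's trading prices must be attained. Indeed, $q(x)=0$ for all $x$ by the proof of Theorem~\ref{thm:trade}. By \eqref{eq:feas} a price of $0$ can only be charged when $y=0$, and it forces $p_S(x,0)=0$. A seller of cost $0$ then always gets $0$, whereas bidding $1$ may earn her at least $1$. Under the definition by suprema and infima in \cite{Archbold2022}, Corollary~\ref{cor:intervals} shows that the impossibility does not extend to this domain.
\end{remark}

\section{Conclusions}

The two halves of non-obvious manipulability behave differently once payments are allowed. Worst cases lead to a shortest-path problem, best cases lead to a mean-payoff game, and their conjunction is NP-complete. On compact domains the last two coincide unless some option is solitary. In bilateral trade the cost of efficiency depends only on the extreme types and on the existence of a square.

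Several questions remain. Our reduction from \textsc{Partition} shows only weak NP-hardness, and we do not know whether the single-parameter problem has a pseudo-polynomial algorithm. Our condition for NOM does not cover infinite option sets that contain solitary points. It would also be useful to find the optimal subsidy for multi-unit trade and for randomised mechanisms evaluated in expectation.

\end{document}
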